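\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\OO}{O}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bu}{\bm u}
\newcommand{\bx}{\bm x}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
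\newcommand{\sr}{\mathsf r}
\newcommand{\sk}{\mathsf k}
\newcommand{\sv}{\mathsf v}

\title{Quantum unique ergodicity and sharp rates for optimal shrinkers\\ under an arbitrary population covariance matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Stein's optimal shrinkers for a $p\times p$ sample covariance matrix built from $n\asymp p$ samples. The population covariance matrix is only required to be bounded and to have a bounded inverse, and the samples only need concentrated quadratic forms. We show that the shrinker of every nontrivial eigenvector is given by one deterministic formula, with an explicit error of order between $n^{-1/2}$ and $n^{-1/4}$. For regular spectra with spikes the error is $n^{-1/2}$ up to the edges, which proves a conjecture of Ding, Li and Yang. At a cusp no function of the sample eigenvalues beats $n^{-1/4}$, and a plug-in estimator attains this rate for all populations. These results rest on a quantum unique ergodicity estimate in a weighted Hilbert--Schmidt norm, proved by revealing the samples one at a time.
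\end{abstract}

\section{Introduction}

When the dimension $p$ is comparable to the sample size $n$, the sample covariance matrix $\cQ$ is not a consistent estimator of the population covariance matrix $\Sigma$. Stein \cite{Stein} proposed keeping the eigenvectors $\bu_i$ of $\cQ$ and replacing its eigenvalues by suitable \emph{shrinkers}. For the usual loss functions, the optimal shrinkers are explicit functions of
\begin{equation}\label{eq:shr}
\bu_i^\top\ell(\Sigma)\bu_i\quad(i\le p\wedge n),\qquad \frac1{p-n}\tr\big[U_0^\top\ell(\Sigma)U_0\big]\quad(p>n).
\end{equation}
Here $U_0=(\bu_{n+1},\dots,\bu_p)$, and $\ell(x)$ is a function such as $x$, $x^{-1}$, $\sqrt x$ or $\log x$; see \cite[Appendix A]{DLY}. We ask how well each quantity in \eqref{eq:shr} is approximated by a deterministic one, with no assumption on the shape of the spectrum of $\Sigma$.

\subsection{Related works on the shrinkers}

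Ledoit and P\'ech\'e \cite{LP} computed the limit of \eqref{eq:shr} after averaging over $i$. Their formula underlies the estimators in \cite{BBP,LW,BG}. Finitely many spikes over the identity were treated in \cite{DGJ}.

Ding, Li and Yang \cite{DLY} proved that each individual shrinker converges in $L^1$. They assume that the limiting spectrum is regular in the sense of \cite{KY}, that there are finitely many separated supercritical spikes, that $p/n$ stays away from $1$, and that the data have i.i.d.\ entries with vanishing third moment. They conjectured that the error is $\OO_\prec(n^{-1/2})$ for all non-outlier eigenvectors.

At the same time, Lin and Pan \cite{LinPan} obtained this rate in the bulk and a weaker rate near regular edges, for regular spectra without spikes. Recently Nykyforchyn \cite{Nyk} proved the bulk estimate for complex data with the optimal Hilbert--Schmidt norm of the observable. To our knowledge, the optimal rate was open at the edges, and individual shrinkers had not been treated for general irregular spectra.

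\subsection{Related works on quantum unique ergodicity}

The concentration of $\bu_i^\top A\bu_i$ for deterministic $A$ is called quantum unique ergodicity (QUE), or eigenstate thermalization. For Wigner matrices a weak form is due to Bourgade and Yau \cite{BY}. Cipolloni, Erd\H os and Schr\"oder \cite{CES} obtained the optimal rate from a bound on $\tr(\im G\,A\,\im G\,A)$, where $G$ is the resolvent. We use the same reduction. The Hilbert--Schmidt form up to the edge is in \cite{CEH}.

Erd\H os, Henheik and Riabov \cite{EHR} treated correlated Hermitian mean-field matrices. They discovered that the rate is $n^{-1/2}$ at regular edges and $n^{-1/4}$ at cusps, and that the observable must be centered on the real axis. We find the same phenomena, and their work guided our formulation. Their mean-field condition does not cover $\cQ$, whose linearization has vanishing diagonal blocks. Local laws for $\cQ$ under concentration of quadratic forms were proved on regular spectral domains in \cite{FMPW,MM}.

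\subsection{An overview of the results and the method}

Theorem \ref{thm:shr} gives the limit of every shrinker with an explicit rate. It allows any number of spikes of any strength, cusps, small gaps, and the hard edge $p=n$. It follows from a QUE estimate for general observables (Theorem \ref{thm:que}), which contains the conjecture of \cite{DLY} in Hilbert--Schmidt form (Corollary \ref{cor:reg}). We also prove eigenvalue rigidity in the same generality (Theorem \ref{thm:rig}). Theorems \ref{thm:est} and \ref{thm:low} identify $n^{-1/4}$ as the best rate at which the shrinkers can be estimated uniformly in $\Sigma$.

In the proof we replace each sample by a deterministic complex term and then restore the samples one by one. Adding rank-one terms successively goes back to Marchenko and Pastur \cite{MP}, and our scheme is a discrete relative of the characteristic flows in \cite{vSW,CEH}. It ends at $\cQ$ itself, so no Gaussian component has to be removed afterwards. We need no prior local law and no classification of the singularities of the density.

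We consider only the diagonal overlaps that enter \eqref{eq:shr}. Off-diagonal overlaps and right singular vectors, which are covered in \cite{LinPan,Nyk}, are not treated. Neither are limiting distributions.

\medskip\noindent{\bf Outline of the paper.} Section \ref{sec:main} states the main results and Section \ref{sec:est} concerns estimation. Section \ref{sec:strategy} states the key estimates and deduces QUE from them. The remaining proofs are in Appendices \ref{app:det}--\ref{app:main}.

\medskip\noindent{\bf Notations.} We write $\av B=n^{-1}\tr B$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For a scalar or a matrix, $B^+=B$, and $B^-=\bar B$ is the entrywise conjugate. An event holds with high probability (w.h.p.) if its complement has probability $\OO(n^{-C})$ for every $C$. We write $a\prec b$ or $a=\OO_\prec(b)$ if $|a|\le n^\epsilon b$ w.h.p.\ for every $\epsilon>0$. All bounds are uniform in the indices and the deterministic parameters.

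\section{Main results}\label{sec:main}

\subsection{The model and the assumptions}

Let $X=(\bx_1,\dots,\bx_n)$ be a real $p\times n$ random matrix. Let $\cQ=\Sigma^{1/2}XX^\top\Sigma^{1/2}$ have eigenvalues $\lambda_1\ge\dots\ge\lambda_p$ and orthonormal eigenvectors $\bu_1,\dots,\bu_p$. The following assumption is in force throughout.

\begin{assumption}\label{ass}
Fix $\tau\in(0,1)$.
\begin{enumerate}
\item[(i)] {\bf Dimensions.} We have $\tau\le c_n:=p/n\le\tau^{-1}$.
\item[(ii)] {\bf Samples.} The $\bx_k$ are independent and $\mathbb E\bx_k\bx_k^\top=I/n$. For all $q\in\mathbb N$, $\epsilon>0$ and deterministic $B\in\C^{p\times p}$,
\[
\mathbb E\big|\bx_k^\top B\bx_k-\av B\big|^q\le C_{q,\epsilon}\big(n^{-1+\epsilon}\|B\|_2\big)^q .
\]
\item[(iii)] {\bf Population.} $\Sigma$ is deterministic and real symmetric, with eigenvalues $\tau^{-1}\ge\sigma_1\ge\dots\ge\sigma_p\ge\tau$.
\end{enumerate}
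\end{assumption}

Condition (ii) holds if $\sqrt nX$ has independent standardized entries with bounded moments of all orders \cite[Lemma B.26]{BS}. No condition on the third moment is needed.

For $z=E+\ii\eta\in\C_+$, let $m=m(z)\in\C_+$ be the unique solution of
\begin{equation}\label{eq:mp}
z=-\frac1m+\Big\langle\frac{\Sigma}{1+m\Sigma}\Big\rangle,\qquad\text{and put}\quad \xi(z):=-\frac1{m(z)} .
\end{equation}
By \cite{MP,SC}, $m$ extends continuously to $\overline{\C_+}\setminus\{0\}$. It is the Stieltjes transform of a probability measure $\varrho$ on a bounded interval $[0,C]$. This measure has an atom of mass $(1-c_n)_+$ at $0$ and the density $\varrho(E)=\pi^{-1}\im m(E)$ on $(0,\infty)$. We stress that \eqref{eq:mp} involves all of $\Sigma$, including any spikes.

Define the quantiles $\gamma_i$ by $n\varrho((\gamma_i,\infty))=i-\frac12$ for $i\le p\wedge n$. By \eqref{eq:mass} below, $\varrho(\gamma_i)>0$. Whenever $\varrho(E)>0$, we put
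\begin{equation}\label{eq:Phi}
\Phi(E):=\frac1{nE}\frac{\Sigma}{|1+m(E)\Sigma|^2},\qquad \chi(E):=2\re\xi'(E),\qquad \sr(E):=\min\Big\{\sqrt{\frac{\chi(E)}n},\,n^{-1/4}\Big\}.
\end{equation}
We will see that $\tr\Phi(E)=1$ and $\chi(E)\ge1$. Thus $n^{-1/2}\le\sr(E)\le n^{-1/4}$.

\subsection{Asymptotics of the shrinkers}

\begin{theorem}\label{thm:shr}
Let $\ell$ be a Lipschitz function on $[\tau,\tau^{-1}]$. Then for all $i\le p\wedge n$,
\begin{equation}\label{eq:main1}
\bu_i^\top\ell(\Sigma)\bu_i=\tr\big[\ell(\Sigma)\Phi(\gamma_i)\big]+\OO_\prec\big(\sr(\gamma_i)\big).
\end{equation}
If $p>n$, then $m(0):=\lim_{\eta\downarrow0}m(\ii\eta)$ is finite and
\begin{equation}\label{eq:main0}
\frac1{p-n}\tr\big[U_0^\top\ell(\Sigma)U_0\big]=\frac1{p-n}\tr\frac{\ell(\Sigma)}{1+m(0)\Sigma}+\OO_\prec\Big(\frac1{p-n}\Big).
\end{equation}
\end{theorem}

Outliers need no separate formula. If $\ell$ is merely continuous, uniform approximation shows that the error in \eqref{eq:main1} tends to zero in $L^1$, even after taking the maximum over $i$. For the two most common choices of $\ell$,
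\begin{equation}\label{eq:simple}
\tr[\Sigma\Phi(E)]=\frac1{E|m(E)|^2},\qquad \tr[\Sigma^{-1}\Phi(E)]=\frac{c_n-1}E-2\re m(E).
\end{equation}

\subsection{Quantum unique ergodicity and rigidity}

For a real symmetric matrix $A$ define
\[
[A]_E:=\min_{\alpha\in\R}\ n^{-1/2}\big\|\,|\Sigma-\xi(E)|^{-1}(A-\alpha)\,|\Sigma-\xi(E)|^{-1}\big\|_2 .
\]

\begin{theorem}[Quantum unique ergodicity]\label{thm:que}
For all $i\le p\wedge n$ and all deterministic real symmetric $A$,
\[
\big|\bu_i^\top A\bu_i-\tr[A\Phi(\gamma_i)]\big|\prec\sr(\gamma_i)\,[A]_{\gamma_i}.
\]
\end{theorem}

The positive measure $\mu:=n\varrho+(p-n)\delta_0$ has mass $p$. The expected number of eigenvalues within distance $\eta$ of $E$ is measured by
\[
K(z):=\int\frac{\eta^2}{|y-z|^2}\,\mu(\dd y),\qquad z=E+\ii\eta .
\]

\begin{theorem}[Rigidity]\label{thm:rig}
Fix $\epsilon\in(0,1/2)$ and define $\eta_i$ by $K(\gamma_i+\ii\eta_i)=n^\epsilon$. Then w.h.p.\ $|\lambda_i-\gamma_i|\le2\eta_i$ for all $i\le p\wedge n$.
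\end{theorem}

This includes a quantitative form of the exact separation of Bai and Silverstein \cite{BS99}.

We now specialize to the \emph{regular spiked model} of \cite[Assumption 2.1]{DLY}. Let $|c_n-1|\ge\tau$, and let $\Sigma^0$ satisfy Assumption \ref{ass}(iii). We mark the objects associated with $\Sigma^0$ by a superscript $0$. Suppose that $\varrho^0$ is supported, apart from the origin, on $\bigcup_{k\le q}[a_{2k},a_{2k-1}]$ with $a_1>\dots>a_{2q}$, and that
\[
a_k\ge\tau,\qquad |a_k-a_l|\ge\tau\quad(k\ne l),\qquad \min_j|m^0(a_k)+1/\sigma^0_j|\ge\tau .
\]
Suppose also that $\varrho^0\ge c(\delta)>0$ on each $[a_{2k}+\delta,a_{2k-1}-\delta]$, for every $\delta>0$. For a fixed $r\ge0$, the matrix $\Sigma$ is obtained by replacing the $r$ largest eigenvalues of $\Sigma^0$ with spikes $\sigma_1>\dots>\sigma_r\ge\xi^0(a_1)+\tau$, at mutual distances at least $\tau$.

\begin{corollary}\label{cor:reg}
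In the regular spiked model, let $\Phi^0(E):=(nE)^{-1}\Sigma\,|1+m^0(E)\Sigma|^{-2}$. Then
\begin{align*}
\big|\bu_i^\top A\bu_i-\tr[A\Phi^0(\gamma^0_i)]\big|&\prec n^{-1}\|A\|_2, && r<i\le p\wedge n,\\
\big|\bu_i^\top A\bu_i-\tr[A\Phi(\gamma_i)]\big|&\prec n^{-1/2}\|A\|, && i\le r.
\end{align*}
\end{corollary}

\begin{remark}
The conjecture of \cite{DLY} is the first bound for $A$ bounded and diagonal in the eigenbasis of $\Sigma$, with one adjustment. It is stated there with $\gamma^0_{i-r}$ in place of $\gamma_i^0$. If these two points lie in the same component of the support, our proof shows that either may be used. This is always so if $r=0$ or $q=1$. For the $r$ indices that follow each gap they lie in different components, and $\gamma_i^0$ is the correct choice.

The first bound is optimal. For Gaussian data and $\Sigma=I$, the vector $\bu_i$ is uniform on the sphere, so $\bu_i^\top A\bu_i$ has variance $2\|A\|_2^2/(p(p+2))$ when $\tr A=0$.
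\end{remark}

\section{Adaptive estimators for the shrinkers}\label{sec:est}

As in \cite{BBP,BG,DLY}, we estimate $m$ by the empirical Stieltjes transform near $\lambda_i$. One bandwidth works for all $\Sigma$. Let
\[
\widehat m_i:=\frac1n\tr\big(X^\top\Sigma X-\lambda_i-\ii n^{-3/4}\big)^{-1},
\]
which is a function of $\lambda_1,\dots,\lambda_p$ alone.

\begin{theorem}\label{thm:est}
Fix $c>0$. For all $i\le p\wedge n$ with $\gamma_i\ge c$,
\[
\Big|\bu_i^\top\Sigma\bu_i-\frac1{\lambda_i|\widehat m_i|^2}\Big|+\Big|\bu_i^\top\Sigma^{-1}\bu_i-\frac{c_n-1}{\lambda_i}+2\re\widehat m_i\Big|\prec n^{-1/4}.
\]
\end{theorem}

If $|c_n-1|\ge\tau$, this covers all $i\le p\wedge n$. In particular, for $c_n\le1-\tau$ the resulting estimator of $\Sigma$ is within $\OO_\prec(n^{-1/4})$ of Stein's oracle in operator norm. The next theorem shows that no invariant estimator does better uniformly in $\Sigma$. It also shows that the rate in \eqref{eq:main1} is attained throughout its range.

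\begin{theorem}\label{thm:low}
Let $X$ have i.i.d.\ centered Gaussian entries and let $n\in18\mathbb N$. Let $\Sigma$ have the eigenvalues $3$ and $1$, with multiplicities $n/18$ and $n/2$. There is $c>0$ such that for all $i$ with $t:=\gamma_i-8/3\in(0,c)$, we have $\sr(\gamma_i)\asymp n^{-1/2}t^{-1/3}$ and, for every $\epsilon>0$,
\[
\sup_f\ \mathbb P\Big(\big|\bu_i^\top\Sigma\bu_i-f(\lambda_1,\dots,\lambda_p)\big|\le n^{-\epsilon}\sr(\gamma_i)\Big)\to0 .
\]
The supremum is over all measurable $f$. The smallest such $t$ is of order $n^{-3/4}$, and for it $\sr(\gamma_i)\asymp n^{-1/4}$.
\end{theorem}

\section{Proof strategy and key ingredients}\label{sec:strategy}

\subsection{Resolvent estimates}

We use the notation
\begin{gather*}
D=\Sigma^{-1},\qquad F=\Sigma(\Sigma-\xi)^{-1},\qquad w=z/\xi,\qquad g^\pm=\av{FF^\pm},\\
G=(\cQ-z)^{-1},\qquad M=(w\Sigma-z)^{-1}=DF/w .
\end{gather*}
Equation \eqref{eq:mp} reads $w=1-\av F$. It implies $\tr M=\int(y-z)^{-1}\mu(\dd y)$, so that $K=\eta\im\tr M$. We will see that $|g^+|\le g^-<1$.

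Fix constants $C_0,\epsilon_0>0$. The next three propositions hold uniformly for $z\in\C_+$ with $|z|\le C_0$ and $K=K(z)\ge n^{\epsilon_0}$.

\begin{proposition}\label{prop:av}
For deterministic $A$, we have $|\tr A(G-M)|\prec\|A\|/\eta$.
\end{proposition}

\begin{proposition}\label{prop:two}
Let $A$ be deterministic and real symmetric, and let $\beta\in\R$. Put $B_0=D^{1/2}AD^{1/2}+\beta$ and $\Delta_0^\pm=\av{FF^\pm B_0}-\beta$. Then
\[
\eta^2\tr(\im G\,A\,\im G\,A)\prec\mathcal V(A,\beta):=\frac{K^2}{n^2}\Big(\big\||F|B_0|F|\big\|_2^2+n\beta^2\Big)+K\sum_\pm\frac{1-g^-}{|1-g^\pm|}\,|\Delta_0^\pm|^2 .
\]
\end{proposition}

\begin{proposition}\label{prop:log}
With the principal logarithm and $\upsilon:=|g^+-g^-|/|1-g^+|$,
\[
\Big|\im\tr\log(\cQ-z)-\im\int\log(y-z)\,\mu(\dd y)\Big|\prec\sqrt\upsilon+K^{-1/2}.
\]
\end{proposition}

They are proved in Appendix \ref{app:flow}, along an interpolation from $M$ to $G$. The free parameter $\beta$ is the speed at which the observable is shifted during the interpolation. With this shift, the main drift of the two-resolvent quantity becomes a difference of squares, which accounts for the cancellation at the edges. Proposition \ref{prop:log} gives Theorem \ref{thm:rig} in Appendix \ref{app:rig}. The following deterministic lemma, proved in Appendix \ref{app:beta}, chooses $\beta$.

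\begin{lemma}\label{lem:beta}
Let $\varrho(E)>0$ and $z=E+\ii\eta$, with $\eta\le1$ and $K(z)\ge1$. Let $A$ be real symmetric and $\mathring A=A-\tr[A\Phi(E)]$. There is $\beta\in\R$ such that $\mathcal V(\mathring A,\beta)\lesssim K^2\,\sr(E)^2\,[A]_E^2$.
\end{lemma}

\subsection{Proof of Theorems \ref{thm:que} and \ref{thm:shr}}

\begin{proof}[Proof of Theorem \ref{thm:que}]
Take $E=\gamma_i$ and $z=E+\ii\eta_i$, so that $K=n^\epsilon$. By Theorem \ref{thm:rig}, $\im G\ge\bu_i\bu_i^\top/(5\eta_i)$ w.h.p. Proposition \ref{prop:two} and Lemma \ref{lem:beta} then give
\[
|\bu_i^\top\mathring A\bu_i|^2\le25\eta_i^2\tr(\im G\,\mathring A\,\im G\,\mathring A)\prec n^{2\epsilon}\,\sr(E)^2[A]_E^2 .
\]
Since $\epsilon$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shr}]
Let $\sigma_*$ be an eigenvalue of $\Sigma$ closest to $\xi=\xi(\gamma_i)$. Then $|\ell(\Sigma)-\ell(\sigma_*)|\lesssim|\Sigma-\sigma_*|\le2|\Sigma-\xi|$. Hence $[\ell(\Sigma)]_{\gamma_i}^2\lesssim\av{|\Sigma-\xi|^{-2}}\lesssim g^-\le1$, and \eqref{eq:main1} follows from Theorem \ref{thm:que}.

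Let $p>n$. The limit $\xi(0)$ exists by \eqref{eq:holder}. It is nonzero, since otherwise $g^-\to c_n>1$. The matrix $\Pi=(1+m(0)\Sigma)^{-1}=\lim_{\eta\downarrow0}\eta\im M(\ii\eta)$ is positive and has trace $p-n$. We must show that $|\tr A(U_0U_0^\top-\Pi)|\prec1$ for bounded $A$.

Fix $\epsilon>0$. If $p-n<n^\epsilon$, the left side is trivially $\OO(n^\epsilon)$. Otherwise $K(\ii\eta)\ge p-n\ge n^\epsilon$ for all $\eta>0$. Letting $\eta\downarrow0$ in Proposition \ref{prop:av}, we get $|\tr A(P-\Pi)|\prec1$ by Fatou's lemma, where $P$ is the projection onto $\ker\cQ$. The case $A=I$ shows that the projection $P-U_0U_0^\top$ has rank $\OO_\prec(1)$. This proves \eqref{eq:main0}.
\end{proof}

\appendix

\section{Deterministic estimates}\label{app:det}

\subsection{The deformed Marchenko--Pastur law}

Since $F-1=\xi DF$, equation \eqref{eq:mp} can be written as
\begin{equation}\label{eq:sub}
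z=\xi+\av\Sigma-\av{\Sigma F}.
\end{equation}
This is the subordination equation for a free convolution with a semicircle law. The H\"older bound below is familiar in that setting \cite{Biane}. For two solutions $(z_1,\xi_1)$ and $(z_2,\xi_2)$ of \eqref{eq:sub},
\begin{equation}\label{eq:twopt}
\begin{gathered}
F_1-F_2=(\xi_1-\xi_2)DF_1F_2,\qquad z_1-z_2=(\xi_1-\xi_2)(1-\av{F_1F_2}),\\
2\re(1-\av{F_1F_2})=(1-g_1^-)+(1-g_2^-)+\av{|F_1-\bar F_2|^2}.
\end{gathered}
\end{equation}
The conjugate of a solution is a solution. In particular,
\[
\eta=(1-g^-)\im\xi,\qquad \xi'=(1-g^+)^{-1}.
\]
So $g^-<1$ on $\C_+$, $g^-\le1$ on its closure, and $g^-(E)=1$ if $\varrho(E)>0$. Also $\re\xi'>0$, so $\re\xi$ is nondecreasing on $\R$.

From $g^-\le1$ we get $|\xi-z|+|w|\lesssim1$. For the rest of this subsection $|z|\lesssim1$, so that $|F|\gtrsim1$ and $\av{D|F|^2}\asymp1$. The identity $F-1=\xi DF$ gives
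\begin{equation}\label{eq:w}
w=(1-g^-)+\bar\xi\av{D|F|^2}.
\end{equation}
Together with $\im M=|M|^2(\eta-\Sigma\im w)$ and $\eta\le\im\xi$, this yields
\begin{equation}\label{eq:K}
-\im w\asymp\im\xi,\qquad K\asymp n\eta\im\xi/|w|^2,\qquad\text{and hence}\qquad \eta\im\xi\lesssim K/n .
\end{equation}
By \eqref{eq:twopt}, for $z_1,z_2\in\overline{\C_+}$,
\begin{equation}\label{eq:comp}
|\xi_1-\bar\xi_2|(1-g_1^-)\le2|z_1-\bar z_2|,\qquad |\xi_1-\xi_2|\,|\xi_1-\bar\xi_2|^2\av{|DF_1F_2|^2}\le2|z_1-z_2| .
\end{equation}
Since $|\xi_1-\xi_2|\le|\xi_1-\bar\xi_2|$, it follows that
\begin{equation}\label{eq:holder}
|\xi_1-\xi_2|\lesssim|z_1-z_2|^{1/3}.
\end{equation}

Suppose $\varrho(E)>0$. Multiplying \eqref{eq:w} by $\xi$ gives $E=|\xi|^2\av{D|F|^2}$. Hence $|\xi(E)|^2\asymp E$ and $\Phi(E)=D|F|^2/\tr(D|F|^2)$. The identities \eqref{eq:simple} follow from $g^-=1$ and $|1-\xi D|^2|F|^2=1$. Moreover, for all $z$,
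\begin{equation}\label{eq:small}
|\xi(z)|^2\lesssim|z|+E .
\end{equation}
This is clear if $|\xi(z)|\le2|\xi(E)|$. Otherwise \eqref{eq:comp} gives $|\xi(z)|(1-g^-(z))\le4|z-E|$, and we multiply \eqref{eq:w} by $\xi(z)$.

At such a point $E$, put $\sk=\av{D|F|^2F}$ and $\sv=\av{D^2|F|^4}$. Since $\im F=D|F|^2\im\xi$, we have $\im\sk=\sv\im\xi$ and $1-g^+=-2\ii\,\sk\im\xi$. Therefore
\begin{equation}\label{eq:chi}
\chi=\frac{\sv}{|\sk|^2}\ge1,\qquad \frac1\chi=\av{(\im F)^2}+\frac{(\re\sk)^2}{\sv},\qquad |\xi'|\im\xi=\frac1{2|\sk|},
\end{equation}
where the inequality follows from Cauchy--Schwarz.

The function $\av{\Sigma F}$ is bounded, maps $\C_+$ to itself and vanishes at infinity. It is therefore the Stieltjes transform of the measure $\tilde\varrho$ with density $\pi^{-1}\im\xi(y)=|\xi(y)|^2\varrho(y)$, and $n\tilde\varrho(\dd y)\asymp y\,\mu(\dd y)$. By \eqref{eq:sub}, $|\xi'-\im\xi/\eta|\le2\eta\int|y-z|^{-3}\tilde\varrho(\dd y)$. Hence
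\begin{equation}\label{eq:ups}
\upsilon=\Big|1-\frac{\eta\xi'}{\im\xi}\Big|\le2\bar\upsilon,\qquad \bar\upsilon(z):=\frac1{\eta\im\xi}\int\frac{\eta^3}{|y-z|^3}\,\tilde\varrho(\dd y)\le1 .
\end{equation}

Finally,
\begin{equation}\label{eq:L}
\int\log(y-z)\,\mu(\dd y)=\tr\log(w\Sigma-z)-n\log w-n\av F .
\end{equation}
Indeed, both sides have derivative $-\tr M$, and both equal $p\log(-z)+\mathrm o(1)$ as $z\to\ii\infty$. Write $w\Sigma-z=w(\Sigma-\xi)$ and take imaginary parts at $z=E>0$. With arguments in $[0,\pi]$, we obtain
\begin{equation}\label{eq:mass}
\pi n\varrho((E,\infty))=\sum_{j}\arg(\xi-\sigma_j)+(n-p)\arg\xi+nE\im\frac1\xi .
\end{equation}
If $\varrho(E)=0$, then $\xi$ is real and $n\varrho((E,\infty))$ is an integer. It equals $\#\{j:\sigma_j>\xi\}$ if $\xi>0$, and $n$ if $\xi<0$.

\subsection{Proof of Lemma \ref{lem:beta}}\label{app:beta}

Write $\xi,F,g^\pm$ for the values at $z$, and $\xi_0,F_0$ for the values at $E$. For now let $\beta\in\R$ be arbitrary. Put $B_0=D^{1/2}\mathring AD^{1/2}+\beta$ and
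\[
\cN=n^{-1/2}\big\||F_0|B_0|F_0|\big\|_2,\qquad \kappa=\av{D|F_0|^2F_0B_0},\qquad s=\av{(\im F_0)^2}.
\]
The centering of $\mathring A$ means that $\av{|F_0|^2B_0}=\beta$. For any function $f$ of $\Sigma$,
\begin{equation}\label{eq:cs}
|\av{|F_0|^2fB_0}|\le\cN\av{|f|^2}^{1/2}.
\end{equation}
In particular $|\beta|+|\kappa|\lesssim\cN$ and $|\im\kappa|\lesssim\cN\sqrt s$. We first show that
\begin{equation}\label{eq:V}
\mathcal V(\mathring A,\beta)\lesssim\frac{K^2}n\Big(\cN^2+\frac{(\re\kappa)^2}{s+n^{-1/2}}\Big).
\end{equation}

Let $y=\im\xi$, $e=\sqrt{\eta y}$, $h=\xi-\xi_0$, $\tilde h=\xi-\bar\xi_0$ and $q=\av{|DFF_0|^2}\gtrsim1$. By \eqref{eq:comp} and \eqref{eq:K},
\begin{equation}\label{eq:h}
|h|\le|\tilde h|\le2y,\qquad |h|y^2q\le2\eta,\qquad e^2\lesssim K/n .
\end{equation}
We have $F=F_0(1+hDF)=\bar F_0(1+\tilde hDF)$ and $D|F|\le1/y$. Hence $|F|\le3|F_0|$, and
\begin{align*}
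|F|^2-|F_0|^2&=|F_0|^2\big[2\re(hDF_0)+\OO(|h|y|DFF_0|)\big],\\
F^2-|F_0|^2&=|F_0|^2\big[(h+\tilde h)DF_0+\OO(|h|y|DFF_0|)\big].
\end{align*}
Since $\Delta_0^\pm=\av{(FF^\pm-|F_0|^2)B_0}$ and $|h|y\sqrt q\lesssim e$, inequality \eqref{eq:cs} gives
\[
|\Delta_0^-|\lesssim|h||\kappa|+e\cN,\qquad |\Delta_0^+|\lesssim y|\kappa|+e\cN .
\]
As $(1-g^-)y^2=e^2$, we conclude that
\[
\mathcal V(\mathring A,\beta)\lesssim\frac{K^2}n\cN^2+K|\kappa|^2\Big(|h|^2+\frac{e^2}{|1-g^+|}\Big).
\]

We now bound the last bracket. From $2\ii\im F_0=(F-\bar F_0)-(F-F_0)$ we get $s\lesssim y^2q$. So \eqref{eq:h} gives $|h|(s+y^2+\eta/y)\lesssim\eta$. Since $y^2+\eta/y\ge2e$ and $|h|\le2y$, this implies $|h|^2\lesssim e^2/(s+e)$.

Next, $\av{|F-F_0|^2}=|h|^2q\lesssim\eta/y$, so $s\lesssim\av{(\im F)^2}+\eta/y$. Also $\av{(\im F)^2}\gtrsim y^2$. Hence
\[
|1-g^+|\ge\re(1-g^+)=\eta/y+2\av{(\im F)^2}\gtrsim s+e .
\]
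The bracket is thus $\OO(e^2/(s+e))$. This expression increases with $e$, so it is $\OO(Kn^{-1}/(s+n^{-1/2}))$. Together with the bound on $\im\kappa$, this proves \eqref{eq:V}.

It remains to choose $\beta$. Subtracting a constant from $A$, we may assume that the minimum defining $[A]_E$ is attained at $\alpha=0$. Then $\theta=\tr[A\Phi(E)]$ satisfies $|\theta|\lesssim[A]_E$. Let $\sigma_*$ be an eigenvalue of $\Sigma$ closest to $\xi_0$, and take $\beta=\theta/\sigma_*$. Then
\[
B_0=D^{1/2}AD^{1/2}-\theta(D-\sigma_*^{-1}),\qquad |F_0|\,|D-\sigma_*^{-1}|\lesssim1 .
\]
Hence $\cN+|\kappa|\lesssim[A]_E$. If $s+n^{-1/2}\ge1/(2\chi)$, the lemma now follows from \eqref{eq:V}.

Otherwise $\chi\le\sqrt n$, and \eqref{eq:chi} gives $(\re\sk)^2\ge\sv/(2\chi)$. We then add $-\re\kappa/\re\sk$ to $\beta$. The new $\kappa$ has real part zero, and the new $\cN$ is $\OO\big([A]_E(1+\sqrt\sv/|\re\sk|)\big)=\OO(\sqrt\chi\,[A]_E)$. Again \eqref{eq:V} gives the claim. \qed

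\section{The sample flow and the proof of Propositions \ref{prop:av}--\ref{prop:log}}\label{app:flow}

\subsection{The flow and its increments}

Fix $z$ as in the propositions. Put $\omega=w/|w|$ and $\rho=-\im\omega\in(0,1]$. For $0\le k\le n$ define
\[
P_k=\frac1{|w|}\Big(\sum_{j\le k}\bx_j\bx_j^\top-zD\Big)+\Big(1-\frac kn\Big)\omega,\qquad R_k=P_k^{-1},\qquad J_k=\im R_k .
\]
These matrices are symmetric, and $J_k$ is real and positive definite. At the two ends,
\[
R_0=|w|\Sigma^{1/2}M\Sigma^{1/2}=\bar\omega F,\qquad R_n=|w|\Sigma^{1/2}G\Sigma^{1/2}.
\]
Equation \eqref{eq:mp} becomes $|w|+\av{R_0}=\bar\omega$, so $\av{J_0}=\rho$. Let
\[
L_k=n-k+\frac{n\eta}{\sigma_1|\im w|},\qquad \e_k=\frac1{\rho L_k},\qquad\text{so that}\qquad -\im P_k\ge\frac1{n\e_k}.
\]
By \eqref{eq:K}, $L_n\asymp n(1-g^-)$ and $\rho^2L_n\asymp K$. We will use the following consequences freely:
\[
\frac1{L_k}\le\e_k\lesssim\frac1{\sqrt{KL_k}},\qquad \frac{\e_k}\rho\lesssim\frac1K,\qquad \sum_k\e_k^2\lesssim\frac1K,\qquad \sum_k\frac{\e_k}{\sqrt{L_k}}\lesssim\frac1{\sqrt K},\qquad \sum_k\frac1{L_k}\lesssim\log n .
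\]

\medskip\noindent{\bf Martingale terms.} At step $k$, call a quantity \emph{predictable} if it is a function of $\bx_1,\dots,\bx_{k-1}$. For predictable $H$, let $Z(H)=\bx_k^\top H\bx_k-\av H$. We write $\cM(b)$ for any term $Z(H)$ with $\|H\|_2\prec nb$. Assumption \ref{ass}(ii) gives $\cM(b)=\OO_\prec(b)$. For deterministic $b_k$, Burkholder's inequality gives
\[
\sum_k\cM(b_k)=\OO_\prec\Big(\Big(\sum_kb_k^2\Big)^{1/2}\Big),
\]
after multiplying the $k$-th matrix by $\mathbf 1(\|H\|_2\le n^{1+\epsilon}b_k)$. In the same way, we may restrict step $k$ to any predictable event.

\medskip\noindent{\bf One step.} At step $k$ we abbreviate $\bx=\bx_k$, $L=L_k$ and $\e=\e_k$. Define the predictable matrices
\[
R=(P_{k-1}-\omega/n)^{-1}=(P_k-\bx\bx^\top/|w|)^{-1},\qquad J=\im R .
\]
Since $J=R(-\im P_k)R^*=R^*(-\im P_k)R$, we have $RR^*\le n\e J$, $R^*R\le n\e J$ and $\|R\|\le n\e$. The same bounds hold for $R_k$ and $J_k$. Consequently, for any matrix $B$ and all choices of signs,
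\begin{equation}\label{eq:ward}
\|R^\pm BR^\pm\|_q\le n\e\|J^{1/2}BJ^{1/2}\|_q,\qquad q=1,2,\infty .
\end{equation}
The resolvent identity gives
\begin{equation}\label{eq:step}
R_k=R-\omega_xR\bx\bx^\top R,\qquad R_{k-1}=R-RCR,
\end{equation}
where $\omega_x=(|w|+\bx^\top R\bx)^{-1}$ and $C=\frac\omega n(1-\frac\omega nR_{k-1})$. Note that $\|C-\omega/n\|\le\e/n$. It follows that
\begin{equation}\label{eq:J}
\|J^{-1/2}(J_{k-1}-J)J^{-1/2}\|\lesssim\e .
\end{equation}

Let $\delta_k=\av{R_k-R_0}$ and $\Omega_k=\{|\delta_j|\le K^{1/4}\e_j\text{ for all }j<k\}$. From now on, step $k$ is restricted to the predictable event $\Omega_k$. There $\av J\le\rho+\OO(K^{1/4}\e)$ by \eqref{eq:J}, and so
\begin{equation}\label{eq:hs}
n^{-2}\|R\|_2^2\le\e\av J\le L^{-1}+\OO(K^{1/4}\e^2)\lesssim L^{-1}.
\end{equation}
Likewise $\|R_j\|_2\lesssim nL_j^{-1/2}$ for $j<k$. Hence $Z(R)=\cM(L^{-1/2})$ and $\av{R-R_{k-1}}=\OO(L^{-1})$. Since $\omega_x^{-1}=\bar\omega+\av{R-R_0}+Z(R)$, we obtain
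\begin{equation}\label{eq:omega}
\omega_x=\omega-\omega^2\big(\delta_{k-1}+Z(R)\big)+\OO_\prec(L^{-1}).
\end{equation}
For predictable $B$ and $H=RBR$, \eqref{eq:step} gives $\tr B(R_k-R_{k-1})=-\omega_x\bx^\top H\bx+\tr CH$. Inserting \eqref{eq:omega} yields
\begin{equation}\label{eq:lin}
\tr B(R_k-R_{k-1})=\omega^2\av H\delta_{k-1}+\cM\Big(\frac{\|H\|_2}n+\frac{\|H\|_1}{n\sqrt L}\Big)+\OO_\prec\Big(\frac{\e\|H\|_1}n+\frac{\|H\|_2}{n\sqrt L}\Big).
\end{equation}

\begin{lemma}\label{lem:gron}
Let $\Omega'_k$ be decreasing predictable events, and let $b$ be deterministic. Suppose that $y_0=0$ and that on $\Omega_k'$,
\[
y_k=(1+\alpha_k)y_{k-1}+\cM(bL_k^{-3/2})+\OO_\prec(bL_k^{-2}),\qquad |\alpha_k|\le L_k^{-1}+\OO(K^{1/4}\e_k^2).
\]
Then $|y_k|\prec b/L_k$ on $\Omega_k'$.
\end{lemma}

\begin{proof}
The sum $Y_k$ of the first $k$ martingale terms satisfies $|Y_k|\prec b/L_k$. Hence
\[
|y_k-Y_k|\le(1+|\alpha_k|)|y_{k-1}-Y_{k-1}|+\OO_\prec(bL_k^{-2}).
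\]
Since $1+L_l^{-1}=L_{l-1}/L_l$, we have $\prod_{j<l\le k}(1+|\alpha_l|)\lesssim L_j/L_k$. Thus $|y_k-Y_k|\prec\sum_{j\le k}b/(L_jL_k)\prec b/L_k$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:av}}

Let $B$ be deterministic with $\|B\|\le1$, and apply \eqref{eq:lin} to $B/n$. Here $\|H\|_1/n\lesssim L^{-1}$ and $\|H\|_2/n\lesssim\e L^{-1/2}$, so
\begin{equation}\label{eq:avstep}
\av{B(R_k-R_{k-1})}=\frac{\omega^2}n\av{RBR}\,\delta_{k-1}+\cM(\e L^{-1/2})+\OO_\prec(\e L^{-1}).
\end{equation}
For $B=I$, \eqref{eq:hs} allows us to apply Lemma \ref{lem:gron} with $b=1/\rho$. We get $|\delta_k|\prec\e_k$ on $\Omega_k$. As $K\ge n^{\epsilon_0}$, a union bound shows that $\Omega_{n+1}$ holds w.h.p. Hence
\begin{equation}\label{eq:delta}
|\delta_k|\prec\e_k\qquad\text{for all }k\le n .
\end{equation}
For general $B$, summing \eqref{eq:avstep} now gives $|\av{B(R_n-R_0)}|\prec\e_n=\sigma_1|w|/(n\eta)$. Taking $B$ proportional to $D^{1/2}AD^{1/2}$ proves the proposition. \qed

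\subsection{Two resolvents and one observable}

For a deterministic complex matrix $B$ and $\beta\in\C$, define
\begin{gather*}
B_k=B+\beta(1-k/n),\qquad T_k=\|J_k^{1/2}B_kJ_k^{1/2}\|_2^2,\\
\Delta_k^\pm=\omega\omega^\pm\av{R_kB_kR_k^\pm}-\beta,\qquad d_k^\pm=\frac{\Delta_0^\pm}{1-g^\pm k/n}.
\end{gather*}
For $B=D^{1/2}AD^{1/2}$, the quantities $B_0$ and $\Delta_0^\pm$ agree with those in Proposition \ref{prop:two}. Since $|g^\pm|\le1$,
\begin{equation}\label{eq:den}
|1-g^\pm k/n|\gtrsim|1-g^\pm|+(1-k/n)\gtrsim L_k/n .
\end{equation}

\begin{lemma}\label{lem:Delta}
Fix a sign, an index $k$, and a deterministic $b\ge|d_k^\pm|+\rho|\beta|$. On the event that $T_j\le b^2L_k$ for all $j<k$, we have $|\Delta_k^\pm-d_k^\pm|\prec b/K$.
\end{lemma}

\begin{proof}
We first derive a recursion that is valid at every step $k$. Drop the sign from $\Delta$, and let
\[
t=t_k=\sqrt{T_{k-1}}+\rho\sqrt L\,(|\beta|+|\Delta_{k-1}|),\qquad a_k=\av{R_kB_kR_k^\pm},\qquad Q=RB_kR^\pm .
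\]
Then $|\beta|+|a_{k-1}|\lesssim\e\sqrt L\,t$. By \eqref{eq:J}, \eqref{eq:hs} and \eqref{eq:ward},
\begin{equation}\label{eq:Q}
\|J^{1/2}B_kJ^{1/2}\|_2\lesssim\sqrt{T_{k-1}}+|\beta|L^{-1/2}\lesssim t,\qquad \|Q\|_2\lesssim n\e t .
\end{equation}
Expanding with \eqref{eq:step} and $B_{k-1}=B_k+\beta/n$, we find
\begin{align*}
a_k-\av Q&=\av{(R_k-R)B_kR^\pm}+\av{RB_k(R_k-R)^\pm}+\tfrac1n\omega_x\omega_x^\pm(\bx^\top Q\bx)(\bx^\top R^\pm R\bx),\\
a_{k-1}-\av Q&=\av{(R_{k-1}-R)B_kR^\pm}+\av{RB_k(R_{k-1}-R)^\pm}+\av{RCQC^\pm R^\pm}+\tfrac\beta n\av{R_{k-1}R_{k-1}^\pm}.
\end{align*}
In the second line, the third term is $\OO(\e^2L^{-1/2}t)$. The fourth equals $\frac\beta n\av{RR^\pm}+\OO(\e^2L^{-1/2}t)$, because $\|R_{k-1}-R\|_2\lesssim\e\|R\|_2$. The first two terms are $\OO(\e L^{-1/2}t)$. In particular,
\begin{equation}\label{eq:aQ}
a_{k-1}-\av Q=\OO(\e L^{-1/2}t).
\end{equation}

Now subtract the two lines. The linear terms are given by \eqref{eq:lin} and its conjugate, with $H=QR/n$ and $H=R^\pm Q/n$. For these, $\|H\|_1/n\lesssim\e L^{-1/2}t$ and $\|H\|_2/n\lesssim\e^2t$. By \eqref{eq:delta} they contribute $\cM(\e^2t)+\OO_\prec(\e^2L^{-1/2}t)$. The three factors of the product term are
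\begin{gather*}
\omega_x\omega_x^\pm=\omega\omega^\pm+\cM(L^{-1/2})+\OO_\prec(\e),\qquad \bx^\top Q\bx=\av Q+\cM(\e t),\\
\tfrac1n\bx^\top R^\pm R\bx=\tfrac1n\av{RR^\pm}+\cM(\e L^{-1/2}),
\end{gather*}
where $|\av Q|\lesssim\e\sqrt L\,t$ and $\frac1n|\av{RR^\pm}|\lesssim L^{-1}$. Multiply them out. The terms that are linear in one martingale factor sum to $\cM(\e^2t)$, and all other corrections are $\OO_\prec(\e^2L^{-1/2}t)$. By \eqref{eq:aQ}, we may replace $\av Q$ by $a_{k-1}$ in the main term. Therefore
\begin{equation}\label{eq:rec}
\Delta_k=\Big(1+\frac{\omega\omega^\pm}n\av{RR^\pm}\Big)\Delta_{k-1}+\cM(\e^2t)+\OO_\prec(\e^2L^{-1/2}t).
\end{equation}

Now fix $k$ as in the lemma, and let $d=d_k^\pm$. We apply \eqref{eq:rec} at the steps $j\le k$ to the modified family
\[
B_j'=B_j+d\,(k-j)/n,\qquad \beta'=\beta+d .
\]
It satisfies $\Delta_0'=0$ and $\Delta_k'=\Delta_k-d$. Consider the part of $\Omega_j$ on which $T_l\le b^2L_k$ and $|\Delta'_l|\le b$ for all $l<j$. There $\sqrt{T'_{j-1}}\lesssim\sqrt{T_{j-1}}+|d|\sqrt{L_j}$, and so $t_j'\lesssim b\sqrt{L_j}$. Lemma \ref{lem:gron}, with $b/\rho^2$ in place of $b$, gives $|\Delta'_j|\prec b/(\rho^2L_j)\lesssim b/K$ on this event. Hence w.h.p.\ the constraint $|\Delta_l'|\le b$ is never the first to fail, and the lemma follows.
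\end{proof}

\subsection{Proof of Proposition \ref{prop:two}}

Let $B=D^{1/2}AD^{1/2}$ and $\beta\in\R$, so that $T_k=\tr(J_kB_k)^2$. Put
\[
T_*=T_0+n\beta^2\rho^2+\sum_\pm\frac{n|\Delta_0^\pm|^2}{|1-g^\pm|}.
\]
We have $J_0=|F|^2(\rho+\eta D/|w|)\asymp\rho|F|^2$. By \eqref{eq:K}, $\eta\rho/|w|\asymp K/n$ and $n\eta^2/|w|^2\asymp K(1-g^-)$. Hence $\eta^2T_*/|w|^2\asymp\mathcal V(A,\beta)$. Since $T_n=|w|^2\tr(\im G\,A)^2$, it suffices to prove $T_n\prec T_*$.

Let $t=\sqrt{T_{k-1}}+\rho\sqrt L\,(|\beta|+|\Delta^+_{k-1}|+|\Delta^-_{k-1}|)$. We expand $T_k$ and $T_{k-1}$ around $\tr(JB_k)^2$, using \eqref{eq:J}, \eqref{eq:Q} and $|\beta|L^{-1/2}\le\e t$. This gives
\[
T_k-T_{k-1}=2\im\tr\big[B_kJB_k(R_k-R_{k-1})\big]+\tr\big[\im(\omega_xR\bx\bx^\top R)B_k\big]^2-2\beta\av{JB_kJ}+\OO(\e^2t^2).
\]
For the first term we use \eqref{eq:lin} with $H=RB_kJB_kR$. By \eqref{eq:ward}, $\|H\|_2\le\|H\|_1\lesssim n\e t^2$. So this term is $\cM(\e t^2)+\OO_\prec(\e L^{-1/2}t^2)$. In the third term we replace $\av{JB_kJ}$ by $\bx^\top JB_kJ\bx$, which costs another $\cM(\e t^2)$.

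Let $q^\pm=\bx^\top RB_kR^\pm\bx$, and note that $q^-$ is real. The second and third terms now sum to
\begin{multline*}
\tfrac12|\omega_x|^2(q^-)^2-\tfrac12\re\big[\omega_x^2(q^+)^2\big]-\beta(q^--\re q^+)\\
=\frac{(|\omega_x|^2q^--\beta)^2}{2|\omega_x|^2}-\re\frac{(\omega_x^2q^+-\beta)^2}{2\omega_x^2}-\beta^2(\im\omega_x^{-1})^2 .
\end{multline*}
The last term is nonpositive. By \eqref{eq:omega}, \eqref{eq:Q} and \eqref{eq:aQ}, $\omega_x\omega_x^\pm q^\pm-\beta=\Delta_{k-1}^\pm+\OO_\prec(\e t)$. We conclude that
\begin{equation}\label{eq:Trec}
T_k-T_{k-1}\le\cM(\e t^2)+\OO_\prec\big(|\Delta_{k-1}^+|^2+|\Delta_{k-1}^-|^2+\e L^{-1/2}t^2\big).
\end{equation}

Restrict step $k$ to the predictable event that $T_j\le K^{1/4}T_*$ for all $j<k$. By \eqref{eq:den}, $|d_j^\pm|^2+\rho^2\beta^2\lesssim T_*/L_j$ for every $j$. Apply Lemma \ref{lem:Delta} at the index $k-1$, with $b=K^{1/8}\sqrt{T_*/L_{k-1}}$. It gives $|\Delta^\pm_{k-1}|^2\prec T_*/L_k$, and hence $t^2\prec K^{1/4}T_*$. Summing \eqref{eq:Trec}, we obtain on this event
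\[
T_k\le T_0+\OO_\prec\Big(K^{-1/4}T_*+T_*\sum_jL_j^{-1}\Big)\prec T_* .
\]
Since $K\ge n^{\epsilon_0}$, the restriction holds w.h.p.\ for all $k$. Thus $T_n\prec T_*$. \qed

\subsection{Proof of Proposition \ref{prop:log}}

Take $B=I$ and $\beta=0$. Then $T_j\lesssim n^2/L_j$ and $\|\im(\omega R_k)\|_2^2=\frac n2\re(\Delta_k^--\Delta_k^+)$. By \eqref{eq:den}, $|d_k^+-d_k^-|\lesssim\upsilon n/L_k$. Lemma \ref{lem:Delta} with $b\asymp n/L_k$ gives $|\Delta_k^\pm-d_k^\pm|\prec n/(KL_k)$. Since $\|R-R_{k-1}\|_2\lesssim\e nL^{-1/2}$, it follows that
\begin{equation}\label{eq:imR}
\|\im(\omega R)\|_2\prec\zeta\,nL^{-1/2},\qquad \zeta:=\sqrt\upsilon+K^{-1/2}.
\end{equation}

On the convex set of symmetric matrices with negative definite imaginary part, $\tr\log P$ is a continuous branch of $\log\det P$. Therefore
\[
\tr\log P_k-\tr\log P_{k-1}=\log\big(1+\bx^\top R\bx/|w|\big)-\tr\log(1+\omega R/n).
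\]
We have $1+\bx^\top R\bx/|w|=w^{-1}\big(1+\omega\av{R-R_0}+Z(\omega R)\big)$, and both this number and $w^{-1}$ lie in $\overline{\C_+}$. By \eqref{eq:delta} and Taylor expansion, the increment equals
\[
-\log w-\av F+Z(\omega R)-\tfrac12Z(\omega R)^2+\tfrac1{2n}\av{(\omega R)^2}+\OO_\prec(\e L^{-1/2}).
\]
By \eqref{eq:imR}, the imaginary parts of the third, fourth and fifth terms sum to $\cM(\zeta L^{-1/2})+\OO_\prec(\zeta L^{-1})$. Summing over $k$ gives
\[
\im(\tr\log P_n-\tr\log P_0)=-n\im(\log w+\av F)+\OO_\prec(\zeta).
\]
The left side equals $\im[\tr\log(\cQ-z)-\tr\log(w\Sigma-z)]$, so \eqref{eq:L} completes the proof. \qed

\section{Proof of the remaining main results}\label{app:main}

\subsection{Proof of Theorem \ref{thm:rig}}\label{app:rig}

Let $\mathsf N(E)=\#\{j:\lambda_j>E\}$ and $K_3(z)=\int\eta^3|y-z|^{-3}\mu(\dd y)\le K(z)$. We claim that for $z=E+\ii\eta$ as in Proposition \ref{prop:log},
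\begin{equation}\label{eq:count}
|\mathsf N(E)-\mu((E,\infty))|\prec K_3+\sqrt{\bar\upsilon}+K^{-1/2}.
\end{equation}
Put $u=(y-E)/\eta$ and $\theta_{a,b}(y)=-\pi^{-1}\im\log(y-E-\eta(a+\ii b))=\frac12-\frac1\pi\arctan\frac{u-a}b$. Define
\[
f=\tfrac52\theta_{0,1}-2\theta_{0,2}+\tfrac12\theta_{0,3},\qquad
\psi=2\theta_{1,1}-\theta_{1,2}-2\theta_{-1,1}+\theta_{-1,2}=\int_{u-1}^{u+1}\frac{6\,\dd v}{\pi(v^2+1)(v^2+4)} .
\]
Then $|f-\mathbf 1(y\le E)|\lesssim(1+|u|)^{-5}\lesssim\psi\lesssim(1+|u|)^{-3}$. At the points $E+\eta(a+\ii b)$ that occur here, $K$ and $\bar\upsilon$ are comparable to their values at $z$. By Proposition \ref{prop:log} and \eqref{eq:ups}, the integrals of $f$ and $\psi$ against $\sum_j\delta_{\lambda_j}-\mu$ are $\OO_\prec(\sqrt{\bar\upsilon}+K^{-1/2})$. Since $\int\psi\,\dd\mu\lesssim K_3$, this proves \eqref{eq:count}.

For fixed $E>0$, the function $K(E+\ii\eta)$ increases continuously from $0$, and $K/\eta^2$ decreases. Also $K\gtrsim n\eta^2$ for $\eta\le1$ and bounded $E$. Choosing $\eta$ so that $K$ is an arbitrarily small power of $n$, we obtain
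\begin{equation}\label{eq:count1}
|\mathsf N(E)-\mu((E,\infty))|\prec1 .
\end{equation}

Let $a=n^{\epsilon/10}$ and $I=[\gamma_i,\gamma_i+\eta_i]$. To prove $\lambda_i\le\gamma_i+\eta_i$, it suffices to find a deterministic $E\in I$ with $\mathsf N(E)<i$ w.h.p. If $\mu(I)\ge a$, then $E=\gamma_i+\eta_i$ works by \eqref{eq:count1}.

Suppose instead that $\mu(I)<a$. For $E$ in the middle third of $I$, choose $z=E+\ii\eta$ with $K(z)=a$. Since $K(E+\ii\eta_i)\asymp a^{10}$, we have $\eta\le\bar\eta:=Ca^{-9/2}\eta_i$. The points $y\notin I$ contribute $\OO(a\bar\eta/\eta_i)$ to $K_3$ and $\OO(\bar\eta/\eta_i)$ to $\bar\upsilon$. The points $y\in I$ contribute at most
\[
\int_I\frac{\bar\eta^3}{|y-E-\ii\bar\eta|^3}\,\mu(\dd y)
\]
to $K_3$. The average of this integral over $E$ is $\OO(a\bar\eta/\eta_i)$. We can therefore fix $E$ with $K_3\lesssim a^{-7/2}$.

For this $E$ we have $\max I\lesssim E$, and \eqref{eq:small} gives $|w|^2=|z|^2/|\xi|^2\gtrsim E$. By \eqref{eq:K} and $n\tilde\varrho(\dd y)\asymp y\,\mu(\dd y)$, the points $y\in I$ contribute $\OO(EK_3/(K|w|^2))=\OO(a^{-9/2})$ to $\bar\upsilon$. So \eqref{eq:count} gives $\mathsf N(E)\le i-\frac12+\OO_\prec(a^{-1/2})<i$, as required.

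The bound $\lambda_i\ge\gamma_i-2\eta_i$ is trivial if $\gamma_i\le2\eta_i$. Otherwise, the same argument on $I=[\gamma_i-\eta_i,\gamma_i]$ produces a point $E\in I$ with $\mathsf N(E)\ge i-\frac12-\mathrm o(1)$. Then $\mathsf N(E)\ge i$, that is, $\lambda_i>E$. \qed

\subsection{Proof of Corollary \ref{cor:reg}}

We use the following facts from \cite[Appendix A]{KY}. On $\bigcup_k[a_{2k},a_{2k-1}]$,
\[
|m^0|\asymp1,\qquad \min_j|1+m^0\sigma_j^0|\gtrsim1,\qquad \varrho^0(E)\asymp\min_k|E-a_k|^{1/2}.
\]
Moreover, for $\Sigma^0$ the right side of the first equation in \eqref{eq:mp} has a second $m$-derivative of order one at each $m^0(a_k)$. The last fact says that $|\sk^0|\asymp1$ at the edges. By \eqref{eq:holder} and $\im\sk=\sv\im\xi$, we then have $|\sk^0|\asymp1$ on all of these intervals.

Let $\mathsf g(\zeta)=\av{\Sigma^2|\Sigma-\zeta|^{-2}}$. If $\zeta\in\C_+$ and $\mathsf g(\zeta)=1$, then by \eqref{eq:w}, $\zeta$ solves \eqref{eq:sub} for some $z=E>0$. The proof of \eqref{eq:holder} shows that $\zeta=\xi(E)$. Thus $\xi$ maps $\{\varrho>0\}$ bijectively onto $\{\mathsf g=1\}\cap\C_+$.

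Let $\Gamma_k^0$ be the closed curve formed by $\xi^0([a_{2k},a_{2k-1}])$ and its reflection. These curves stay at distance $\gtrsim1$ from $0$ and from the spectrum of $\Sigma^0$. They also stay at distance $\gtrsim1$ from the spikes, because $\re\xi^0$ is nondecreasing. On a fixed neighbourhood $\mathcal U$ of the curves, $|\nabla\mathsf g^0|=2|\sk^0|\asymp1$, and $\mathsf g-\mathsf g^0=\OO(1/n)$ together with its derivatives. By the implicit function theorem, $\{\mathsf g=1\}\cap\mathcal U$ consists of closed curves $\Gamma_k$ within $\OO(1/n)$ of $\Gamma_k^0$.

Let $I_k$ be the interval that corresponds to $\Gamma_k$. By \eqref{eq:mass}, the mass of $n\varrho$ to the right of each endpoint of $I_k$ equals the mass of $n\varrho^0$ to the right of the corresponding edge. The only exception is the right endpoint of $I_1$, where the mass is $r$ instead of $0$. Here we use that $\Gamma_1^0$ encloses at least $n\varrho^0([a_2,a_1])\ge r$ eigenvalues of $\Sigma^0$.

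Let $i>r$ and $\gamma_i^0\in[a_{2k},a_{2k-1}]$. Then $\gamma_i\in I_k$. By \eqref{eq:chi}, $\chi(\gamma_i)\lesssim1$, and clearly $[A]_{\gamma_i}\lesssim n^{-1/2}\|A\|_2$. So Theorem \ref{thm:que} gives the first bound with $\Phi(\gamma_i)$ in place of $\Phi^0(\gamma_i^0)$.

To compare the two, choose $E\in[a_{2k},a_{2k-1}]$ with $|\xi^0(E)-\xi(\gamma_i)|\lesssim1/n$. Then $|E-\gamma_i|\lesssim1/n$ by \eqref{eq:sub}, and $n\varrho^0((E,\infty))=i+\OO(1)$ by \eqref{eq:mass}. Hence $|E-\gamma_i^0|\lesssim n^{-2/3}$. By \eqref{eq:chi}, $\re\xi^0$ and $(\im\xi^0)^2$ are Lipschitz on $[a_{2k},a_{2k-1}]$. Therefore $n\Phi^0$ is Lipschitz there in operator norm, and $\|\Phi(\gamma_i)-\Phi^0(\gamma_i^0)\|_2\lesssim n^{-7/6}$. This proves the first bound. The same estimate applies to $\gamma^0_{i-r}$ when it lies in the same component.

Let $i\le r$ and $\zeta=\xi(\gamma_i)$. Then $\zeta\notin\mathcal U$ and $\re\zeta\ge\xi^0(a_1)-\OO(1/n)$, so $\mathsf g^0(\zeta)\le1-c$. Since $\mathsf g(\zeta)=1$, exactly one spike $\sigma_j$ is at distance $\asymp n^{-1/2}$ from $\zeta$, and the other eigenvalues of $\Sigma$ are at distance $\gtrsim1$. Hence $\sv\asymp n$, $|\sk|\asymp\sqrt n$ and $\chi(\gamma_i)\asymp1$. Taking $\alpha=\bm v_j^\top A\bm v_j$, where $\bm v_j$ is the unit eigenvector of this spike, gives $[A]_{\gamma_i}\lesssim\|A\|$. Theorem \ref{thm:que} now gives the second bound. \qed

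\subsection{Proof of the results in Section \ref{sec:est}}

\begin{proof}[Proof of Theorem \ref{thm:est}]
For $c/2\le|z|\lesssim1$ we have $|\xi|=|z|/|w|\asymp1$. By \eqref{eq:main1} and \eqref{eq:simple}, it is therefore enough to show that $|\lambda_i-\gamma_i|+|\widehat m_i-m(\gamma_i)|\prec n^{-1/4}$. The first term is handled by Theorem \ref{thm:rig}, since $\eta_i\lesssim n^{(\epsilon-1)/2}$.

Let $z_i=\gamma_i+\ii\eta_i$, and let $E$ be real with $|E-\gamma_i|\le2\eta_i$. By \eqref{eq:comp} and \eqref{eq:holder}, $|\xi(z_i)-\xi(E)|$ is bounded both by $6\im\xi(z_i)$ and by $C\eta_i^{1/3}$. Its fourth power is thus $\OO(\eta_i\im\xi(z_i))=\OO(n^{\epsilon-1})$. Taking $E=\gamma_i$ and $E=\lambda_i$, and using \eqref{eq:holder} once more, we get $|m(\lambda_i+\ii n^{-3/4})-m(\gamma_i)|\prec n^{-1/4}$.

It remains to show that $|\tr(G-M)(E+\ii\eta)|\prec1/\eta$ for $\eta=n^{-3/4}$ and bounded $E\ge c/2$. A net argument then allows $E=\lambda_i$. If $K\ge n^\epsilon$, this is Proposition \ref{prop:av}. Otherwise choose $\eta'>\eta$ with $K(E+\ii\eta')=n^\epsilon$, and apply the proposition there. The function $y\mapsto y\im\tr G(E+\ii y)$ is increasing, so it is $\OO_\prec(n^\epsilon)$ for $y\le\eta'$. Since $|\partial_y\tr G|\le y^{-1}\im\tr G$, the trace of $G$ changes by $\OO_\prec(n^\epsilon/\eta)$ between $\eta$ and $\eta'$. The same holds for $M$, and $\epsilon$ is arbitrary.
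\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
With $\zeta=\xi-2$, equation \eqref{eq:sub} reads $z=\frac83-\zeta^3/(1-\zeta^2)$. At $z=\frac83+t$ with small $t>0$, the solution $\zeta=e^{\ii\pi/3}t^{1/3}+\OO(t)$ is analytic in $t^{1/3}$. Hence, with $\vartheta(E):=\tr[\Sigma\Phi(E)]=|\xi(E)|^2/E$,
\[
\varrho\asymp t^{1/3},\qquad \chi\asymp t^{-2/3},\qquad \vartheta'\asymp t^{-2/3}.
\]
By \eqref{eq:mass}, $n\varrho((\frac83,\infty))$ is an integer. So the smallest positive value of $\gamma_i-\frac83$ is of order $n^{-3/4}$, and $\sr:=\sr(\gamma_i)\asymp n^{-1/2}t^{-1/3}$.

We may assume that $\epsilon$ is small. Let $d=n^{\epsilon/2}/(n\sr)$, and note that $d\lesssim n^{\epsilon/2}t$. Since $ndt^{1/3}\gg1$, there is $j$ with $\gamma_j-\gamma_i\in[d,2d]$. Then
\[
\vartheta(\gamma_j)-\vartheta(\gamma_i)\gtrsim d\,(t+2d)^{-2/3}\gtrsim n^{\epsilon/6}\sr,\qquad \sr(\gamma_j)\lesssim\sr .
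\]
Also $K(\gamma_l+\ii\eta)\gtrsim n\eta t^{1/3}$ for $l=i,j$ and small $\eta$. By Theorems \ref{thm:shr} and \ref{thm:rig}, w.h.p.
\begin{equation}\label{eq:good}
|\bu_i^\top\Sigma\bu_i-\bu_j^\top\Sigma\bu_j|\ge2\sr,\qquad n|\lambda_i-\lambda_j|\lesssim n^{\epsilon/2}/\sr .
\end{equation}

Give the eigenvectors independent random signs. Since $\Sigma^{-1}=\frac43-\frac13\Sigma$, the Wishart density shows that, given the eigenvalues, the eigenvector matrix has a density proportional to $\exp(\frac n6\sum_l\lambda_l\bu_l^\top\Sigma\bu_l)$ with respect to Haar measure. Condition also on all $\bu_l$ with $l\ne i,j$. Let $a\pm R$ be the eigenvalues of the compression of $\Sigma$ to the remaining plane. Then $\bu_i^\top\Sigma\bu_i=a+V$ and $\bu_j^\top\Sigma\bu_j=a-V$, where $V$ has a density proportional to
\[
e^{bV}(R^2-V^2)^{-1/2}\quad\text{on }(-R,R),\qquad b=n(\lambda_i-\lambda_j)/6 .
\]
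Let $h=\min\{R,1/|b|\}$, which is determined by the conditioning. By \eqref{eq:good}, $h\gtrsim n^{-\epsilon/2}\sr$ w.h.p.

Consider concentric intervals of radii $s\le h$ and $h$, centered in $[-R,R]$. The ratio of their arcsine measures is $\OO(\sqrt{s/h})$, and $e^{bV}$ varies by a bounded factor on the larger one. So $V$ lies in any given interval of radius $s$ with conditional probability $\OO(\sqrt{s/h})$. Taking $s=n^{-\epsilon}\sr$ bounds the probability in the theorem by $\OO(n^{-\epsilon/4})$.
\end{proof}

\end{document}
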